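\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\HH}{\operatorname{H}}
\newcommand{\CC}{\operatorname{C}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\id}{id}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Bounded acyclicity of binate groups via countable powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fournier-Facio, L\"oh and Moraschini proved that the bounded cohomology
of a binate group with trivial real coefficients is zero in positive
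degrees. We give a short proof of this theorem. It rests on an
elementary criterion: a group is boundedly acyclic as soon as its
countable direct power is acyclic. Powers of binate groups are binate,
hence acyclic, and so no quantitative version of the proof of
acyclicity is needed.

The same argument applies to every normed abelian group of coefficients
with trivial action. In particular, it also gives the universal bounded
acyclicity of binate groups.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The bounded cohomology of a group~\cite{Johnson,Gromov} is obtained
from ordinary cohomology by admitting only bounded cochains. The two
theories can differ greatly, and each has its own notion of
acyclicity:

\begin{defi}
A group~$\Gamma$ is \emph{acyclic} if $\HH_n(\Gamma;\Z) \cong 0$ for
all~$n \geq 1$, and \emph{boundedly acyclic} if
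$\HH^n_b(\Gamma;\R) \cong 0$ for all~$n \geq 1$.
\end{defi}

Neither property implies the other, but several important groups have
both. For the compactly supported homeomorphism
group~$\Homeo_c(\R^n)$, acyclicity is due to Mather~\cite{Mather} and
bounded acyclicity to Matsumoto and Morita~\cite{MM}. For mitotic
groups, the corresponding results are due to Baumslag, Dyer and
Heller~\cite{BDH} and to L\"oh~\cite{Loeh}. All of these groups are
\emph{binate} (Definition~\ref{defi:binate}). Berrick~\cite{Berrick}
and Varadarajan~\cite{Varadarajan} showed that binate groups are
acyclic, and Fournier-Facio, L\"oh and Moraschini established the
bounded counterpart~\cite[Theorem~1.3]{FFLM}:

\begin{thm}[Corollary~\ref{cor:binate}]\label{thm:main}
Every binate group is boundedly acyclic.
\end{thm}

The proofs of bounded acyclicity just cited go through the proof of
acyclicity again, this time controlling the norm of every chain that
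occurs. We show that this second pass can be omitted. It is enough to
apply ordinary acyclicity to a larger group, the unrestricted direct
power~$\Gamma^\N$:

\begin{thm}[Theorem~\ref{thm:criterion}]\label{thm:criterion:intro}
If $\Gamma^\N$ is acyclic, then $\Gamma$ is boundedly acyclic. More
generally, $\HH^n_b(\Gamma;A) \cong 0$ for all~$n \geq 1$ and all
normed abelian groups~$A$ with trivial $\Gamma$-action.
\end{thm}

The idea is that infinitely many integral cycles of~$\Gamma$ with the
same combinatorial pattern form a single cycle of~$\Gamma^\N$, and one
filling of that cycle fills all of them. Hence, cycles of bounded size
have fillings of bounded size. We do not need to know how the second
bound depends on the first: a chain contraction is constructed one
simplex at a time, and in each degree this only involves cycles of
bounded size.

Powers of binate groups are binate, so Theorem~\ref{thm:main} follows.
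We include a proof of the acyclicity of binate groups. The only results
used without proof are the K\"unneth Theorem and the fact that
conjugation acts trivially on homology.

\subsection*{Other coefficients}

Taking $A$ to be a complete valued field, we recover the
\emph{universal} bounded acyclicity of binate
groups~\cite[Theorem~1.4]{FFLM}. The Archimedean and the
non-Archimedean case need no separate treatment, and $A = \Z$ is
covered as well.

\subsection*{Relation to earlier work}

The original proof of Theorem~\ref{thm:main}~\cite[Appendix~A]{FFLM}
verifies the uniform boundary condition along a tower of finitely
generated subgroups, using L\"oh's norm-controlled K\"unneth
argument~\cite[Appendix~A]{Loeh}, and concludes with the duality
theorem of Matsumoto and Morita~\cite[Theorem~2.8]{MM}. None of these
ingredients is used here. The price is that our constants are not
explicit. The later vanishing criteria of Monod~\cite{Monod:lamp} and of
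Campagnolo, Fournier-Facio, Lodha and Moraschini~\cite{CFFLM:criterion}
apply to many binate groups, but not to all, since a binate group need
not have commuting conjugates~\cite{CFFLM:displacement}.

The statements of Section~\ref{s:binate} are known. Closure under
products is due to Sankaran and Varadarajan
(see~\cite[Section~3.1]{FFLM}), and our proof of acyclicity is a
condensed form of the classical one~\cite{Mather,BDH,Varadarajan,Berrick}.
The use of products to obtain uniform bounds also has precedents. It is
folklore that $\Gamma^\N$ is perfect if and only if $\Gamma$ is
uniformly perfect, and Monod and Nariman deduce uniform bounds on
primitives from the \emph{bounded} acyclicity of a
product~\cite[Section~2]{MN}. Finally, the inductive construction of a
chain contraction is standard. Related constructions with control on
norms appear in work of Monod on simplicial
complexes~\cite{Monod:flat} and of Cha, who builds bounded integral
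chain homotopies for iterated mitoses~\cite[Sections~4 and~5]{Cha}.
What appears to be new is Theorem~\ref{thm:criterion:intro}, and with
it the reduction of Theorem~\ref{thm:main} to ordinary homology.

\subsection*{Organisation of this article}

Section~\ref{s:bc} fixes notation. Section~\ref{s:binate} shows that
powers of binate groups are acyclic. The criterion and
Theorem~\ref{thm:main} are proved in Section~\ref{s:powers}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounded cohomology}\label{s:bc}

All groups are discrete, all coefficients carry the trivial action, and
$\N = \{0,1,2,\dots\}$.

\subsection{The bar complex}

An \emph{$n$-simplex} of a group~$\Gamma$ is a tuple
$\sigma = (g_1,\dots,g_n) \in \Gamma^n$. For~$n \geq 1$, its
\emph{faces} $d_0\sigma, \dots, d_n\sigma$ are defined as follows:
$d_0$ deletes~$g_1$, $d_n$ deletes~$g_n$, and for $0<i<n$ the map~$d_i$
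replaces the entries $g_i,g_{i+1}$ by their product. Let
$\CC_n(\Gamma)$ be the free abelian group on the $n$-simplices. With
the boundary operator $\partial = \sum_{i=0}^n (-1)^i d_i$, this complex
computes $\HH_*(\Gamma) := \HH_*(\Gamma;\Z)$. Note that $\partial = 0$
on~$\CC_1(\Gamma)$.

Chains always have \emph{integer} coefficients, and we write
$|\sum_\sigma a_\sigma \sigma|_1 := \sum_\sigma |a_\sigma|$. A group
homomorphism~$\varphi$ induces a chain map~$\varphi_*$, which does not
increase this norm.

A \emph{normed abelian group} is an abelian group~$A$ with a
function $|\cdot| \colon A \to \R_{\geq 0}$ that vanishes exactly
at~$0$ and satisfies $|a-b| \leq |a|+|b|$ for all $a,b \in A$. We
extend functions $f \colon \Gamma^n \to A$ additively
to~$\CC_n(\Gamma)$. If $f$ is bounded, then
$|f(c)| \leq |f|_\infty \cdot |c|_1$ for every chain~$c$.

\begin{defi}[Bounded cohomology]
The \emph{bounded cohomology}~$\HH^*_b(\Gamma;A)$ is the cohomology of
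the complex of bounded functions $\Gamma^* \to A$, with the coboundary
operator $\delta f := f \circ \partial$.
\end{defi}

This is the usual inhomogeneous form of the definition by invariant
bounded functions on~$\Gamma^{*+1}$~\cite[Chapter~1]{Frigerio}.

\subsection{Two facts about ordinary homology}

Inner automorphisms of~$\Gamma$ induce the identity
on~$\HH_*(\Gamma)$~\cite[Proposition~II.6.2]{Brown}. Moreover, the
K\"unneth Theorem~\cite[Theorem~3B.6]{Hatcher} gives an exact sequence
\[
0 \to \!\bigoplus_{p+q=n}\! \HH_p(\Gamma) \otimes \HH_q(\Gamma)
  \xrightarrow{\times} \HH_n(\Gamma \times \Gamma)
  \to \!\bigoplus_{p+q=n-1}\! \Tor\bigl(\HH_p(\Gamma),\HH_q(\Gamma)\bigr)
  \to 0.
\]
We use it in the following form, where
$j_1, j_2, \Delta \colon \Gamma \to \Gamma \times \Gamma$ are the two
inclusions and the diagonal.

\begin{lemma}\label{lem:diagonal}
Let $n \geq 1$ and suppose that $\HH_k(\Gamma) \cong 0$ for $0<k<n$.
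Then $\Delta_*\alpha = j_{1*}\alpha + j_{2*}\alpha$ for
all~$\alpha \in \HH_n(\Gamma)$.
\end{lemma}

\begin{proof}
Since $\HH_0(\Gamma) \cong \Z$, all $\Tor$-terms vanish, and only the
tensor products with $p=0$ or $q=0$ remain. Thus
$\Delta_*\alpha = j_{1*}\beta_1 + j_{2*}\beta_2$ for some
$\beta_1,\beta_2 \in \HH_n(\Gamma)$. Projecting to the two factors
gives $\beta_1 = \alpha = \beta_2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Binate groups}\label{s:binate}

We work with Berrick's definition~\cite{Berrick}.

\begin{defi}[Binate group]\label{defi:binate}
A group~$\Gamma$ is \emph{binate} if each finitely generated
subgroup~$H \leq \Gamma$ admits a homomorphism
$\varphi \colon H \to \Gamma$ and an element~$g \in \Gamma$ with
\begin{equation}\label{eq:binate}
  h = g^{-1}\varphi(h)^{-1} g \, \varphi(h)
  \qquad\text{for all } h \in H.
\end{equation}
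\end{defi}

Varadarajan's \emph{pseudo-mitotic} groups~\cite{Varadarajan} form the
same class. There one asks for homomorphisms
$\varphi,\psi \colon H \to \Gamma$ and $g \in \Gamma$ such that
$\psi(H)$ commutes with~$H$, $\varphi(h) = h\psi(h)$ and
$\psi(h) = g^{-1}\varphi(h)g$. These conditions
imply~\eqref{eq:binate}, and the converse is checked in the proof of
Proposition~\ref{prop:acyclic}.

\begin{lemma}\label{lem:products}
Direct products of binate groups are binate.
\end{lemma}

\begin{proof}
Let $H \leq \prod_{i \in I} \Gamma_i$ be finitely generated, with all
$\Gamma_i$ binate. The image of~$H$ in~$\Gamma_i$ is finitely
generated; choose $\varphi_i$ and~$g_i$ for it. Then
$\varphi(h) := (\varphi_i(h_i))_{i \in I}$ and $g := (g_i)_{i \in I}$
satisfy~\eqref{eq:binate}.
\end{proof}

\begin{prop}[\cite{Varadarajan,Berrick}]\label{prop:acyclic}
Binate groups are acyclic.
\end{prop}

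\begin{proof}
Let $\Gamma$ be binate, let $n \geq 1$, and assume inductively that
$\HH_k(\Gamma) \cong 0$ for $0<k<n$. Let $z \in \CC_n(\Gamma)$ be a
cycle. By Lemma~\ref{lem:diagonal}, there is a
chain~$c \in \CC_{n+1}(\Gamma \times \Gamma)$ with
\begin{equation}\label{eq:diagonal}
  \Delta_* z - j_{1*} z - j_{2*} z = \partial c.
\end{equation}
Chains are finite sums, so there is a finitely generated
subgroup~$H \leq \Gamma$ with $z \in \CC_n(H)$ and
$c \in \CC_{n+1}(H \times H)$. Choose $\varphi$ and~$g$ for~$H$, and
put $\psi(h) := g^{-1}\varphi(h)g$. Then \eqref{eq:binate} reads
$\varphi(h) = \psi(h)h$. For $h,h' \in H$, we obtain
\[
  \psi(h)\psi(h')\,hh' = \varphi(hh') = \varphi(h)\varphi(h')
  = \psi(h)\,h\,\psi(h')\,h',
\]
and so $\psi(h')$ commutes with~$h$. Therefore,
$\mu(h,h') := h\psi(h')$ defines a homomorphism
$\mu \colon H \times H \to \Gamma$. Applying~$\mu_*$
to~\eqref{eq:diagonal} gives
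\[
  \varphi_* z - z - \psi_* z = \partial \mu_* c.
\]
As $\varphi$ and~$\psi$ are conjugate, $\varphi_* z - \psi_* z$ is a
boundary. Hence, so is~$z$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Countable powers and bounded acyclicity}\label{s:powers}

We now prove the criterion, which applies to arbitrary groups.

\subsection{Filling cycles of bounded size}

A \emph{filling} of a cycle~$z$ is a chain~$c$ with $\partial c = z$.

\begin{lemma}\label{lem:filling}
Let $n \geq 1$ and let $\Gamma$ be a group with
$\HH_n(\Gamma^\N) \cong 0$. For each~$L \in \N$ there is a~$K \in \N$
such that every cycle $z \in \CC_n(\Gamma)$ with $|z|_1 \leq L$ has a
filling of norm at most~$K$.
\end{lemma}

\begin{proof}
Otherwise, for each~$k \in \N$ there is a cycle~$z_k$ with
$|z_k|_1 \leq L$ that has no filling of norm at most~$k$. Write
$z_k$ as a signed sum of at most $L$ simplices
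$\sigma_{k,1}, \sigma_{k,2}, \dots$, allowing repetitions. The
\emph{pattern} of~$z_k$ consists of the number of summands, their
signs, and the set of all $(i,j,i',j')$ with
$d_i\sigma_{k,j} = d_{i'}\sigma_{k,j'}$. There are only finitely many
patterns. Passing to a subsequence, we may assume that all~$z_k$ have
the same pattern, say
$z_k = \sum_{j=1}^{\ell} \varepsilon_j \sigma_{k,j}$ with
$\varepsilon_j = \pm 1$.

An $n$-simplex of~$\Gamma^\N$ is the same as a sequence of
$n$-simplices of~$\Gamma$, and faces are taken coordinatewise. We can
thus form
\[
  \sigma_j := (\sigma_{k,j})_{k \in \N}
  \qquad\text{and}\qquad
  z := \sum_{j=1}^{\ell} \varepsilon_j \sigma_j \in \CC_n(\Gamma^\N).
\]
The projections $p_k \colon \Gamma^\N \to \Gamma$ satisfy
$p_{k*} z = z_k$. Because the patterns agree, two
faces $d_i\sigma_j$ and $d_{i'}\sigma_{j'}$ that are equal in
coordinate~$0$ are equal in all coordinates. In other words, $p_{0*}$
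is injective on the subgroup spanned by these faces. Since
$p_{0*}\partial z = \partial z_0 = 0$, it follows that $\partial z = 0$.

By hypothesis, $z$ has a filling~$c$. Then $p_{k*}c$ is a filling
of~$z_k$ of norm at most~$|c|_1$. For $k \geq |c|_1$, this contradicts
the choice of~$z_k$.
\end{proof}

\subsection{A bounded contraction}

\begin{thm}\label{thm:criterion}
Let $\Gamma$ be a group such that $\Gamma^\N$ is acyclic. Then there
are constants $K_0,K_1,\ldots \in \N$ with the following property: For
every~$n \geq 1$ and every normed abelian group~$A$, each bounded
cocycle $f \colon \Gamma^n \to A$ is the coboundary of a cochain~$b$
with $|b|_\infty \leq K_{n-1} \cdot |f|_\infty$. In particular,
$\HH^n_b(\Gamma;A) \cong 0$.
\end{thm}

\begin{proof}
We construct homomorphisms
$s_n \colon \CC_n(\Gamma) \to \CC_{n+1}(\Gamma)$ and constants~$K_n$
such that $|s_n\sigma|_1 \leq K_n$ for all $n$-simplices~$\sigma$, and
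\begin{equation}\label{eq:contraction}
  \partial s_n + s_{n-1}\partial = \id
  \qquad\text{for } n \geq 1.
\end{equation}
Put $s_0 := 0$ and $K_0 := 0$. Let $n \geq 1$, and suppose that
$s_0,\dots,s_{n-1}$ are given. For each $n$-simplex~$\sigma$, the chain
\[
  z_\sigma := \sigma - s_{n-1}\partial\sigma
\]
is a cycle. This is automatic for $n=1$, while for $n \geq 2$
Equation~\eqref{eq:contraction} in degree~$n-1$ gives
$\partial s_{n-1}\partial\sigma
 = \partial\sigma - s_{n-2}\partial\partial\sigma = \partial\sigma$.
Moreover,
\[
  |z_\sigma|_1 \leq 1 + (n+1) \cdot K_{n-1}.
\]
By Lemma~\ref{lem:filling}, there is a constant~$K_n$ such that
every~$z_\sigma$ has a filling of norm at most~$K_n$. Let $s_n\sigma$
be such a filling and extend additively. Then \eqref{eq:contraction}
holds in degree~$n$, which completes the construction.

Given a bounded $n$-cocycle~$f$, we set $b := f \circ s_{n-1}$. Then
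$|b|_\infty \leq K_{n-1} \cdot |f|_\infty$, and
$f \circ \partial = 0$ implies that
\[
  \delta b = f \circ s_{n-1} \circ \partial
  = f - f \circ \partial \circ s_n = f. \qedhere
\]
\end{proof}

\begin{cor}\label{cor:binate}
If $\Gamma$ is binate, then $\HH^n_b(\Gamma;A) \cong 0$ for
all~$n \geq 1$ and all normed abelian groups~$A$. In particular, this
holds for $\R$, for~$\Z$, and for every complete valued field.
\end{cor}

\begin{proof}
The group~$\Gamma^\N$ is binate (Lemma~\ref{lem:products}) and hence
acyclic (Proposition~\ref{prop:acyclic}). Thus,
Theorem~\ref{thm:criterion} applies.
\end{proof}

This proves Theorem~\ref{thm:main}.

\subsection{Complements}

The following remarks are not needed for the proof.

\begin{rem}[Uniform constants]
As in the original proof~\cite[Appendix~A]{FFLM}, the bound on
primitives can be chosen to depend only on the degree. We argue as
Monod and Nariman do~\cite[Section~2]{MN}. If there were no such bound
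in degree~$n$, there would be binate groups~$\Gamma_k$ with bounded
$n$-cocycles~$f_k$ that have no primitive of norm at
most~$k \cdot |f_k|_\infty$. The group $P := \prod_{k \in \N}\Gamma_k$
is binate; let $K_{n-1}$ be its constant from
Theorem~\ref{thm:criterion}. Pulling $f_k$ back to~$P$ and restricting
a primitive to the subgroup~$\Gamma_k$ gives a contradiction
for~$k \geq K_{n-1}$.
\end{rem}

\begin{rem}[Finite range]
Suppose only that $\HH_k(\Gamma^\N) \cong 0$ for $1 \leq k \leq n$.
Then $s_0,\dots,s_n$ still exist, so $\HH^k_b(\Gamma;A) \cong 0$ in the
same range. Furthermore, the comparison map
$\HH^{n+1}_b(\Gamma;A) \to \HH^{n+1}(\Gamma;A)$ is injective: a
bounded cocycle~$f$ that is an ordinary coboundary vanishes on the
cycles $\sigma - s_n\partial\sigma$, whence $f = \delta(f \circ s_n)$.
For $n=1$ and $A = \R$, this is the result of Matsumoto and Morita on
uniformly perfect groups~\cite[Corollary~2.11]{MM}.
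\end{rem}

\begin{rem}[The role of the power]
In Theorem~\ref{thm:criterion}, it does not suffice that $\Gamma$
itself is acyclic. The free product of two non-trivial binate groups is
acyclic by the Mayer--Vietoris sequence, but its second bounded
cohomology is infinite-dimensional~\cite{Fujiwara}.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
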